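# Complex difference bodies without translation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove translation invariance from Abardia's classification of continuous SL(m,ℂ)-covariant Minkowski valuations on ℂ^m, m ≥ 3. Every such valuation is uniquely a sum of two operators of complex difference body type and an integral of a planar valuation over the complex lines through the origin. If the valuation grows subquadratically under translations, the last term is a complex moment body, and the exponent is sharp. The proof also shows that every continuous valuation on convex bodies is a limit of smooth valuations.

## 1. Results

Let $W=\mathbb C^m$ and $G=\mathrm{SL}(m,\mathbb C)$, and let $\mathcal K(W)$ be the space of nonempty compact convex sets in $W$. For $\xi$ in the complex dual $W^*$, put $h(K,\xi)=\max_K\operatorname{Re}\xi$. Write $\|K\|=\max_{x\in K}|x|$ and $K_o=\operatorname{conv}(K\cup\{0\})$.

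A map $Z:\mathcal K(W)\to\mathcal K(W)$ is a *Minkowski valuation* if $Z(K\cup L)+Z(K\cap L)=ZK+ZL$ whenever $K\cup L$ is convex. It is *covariant* if $Z(gK)=gZK$ for all $g\in G$. For a finite positive measure $\mu$ on the circle and $A\in\mathcal K(\mathbb C)$, define
$$h(\mathrm D_\mu K,\xi)=\int h(e^{i\theta}K,\xi)\,d\mu(\theta),\qquad h(\mathrm M_AK,\xi)=\int_Kh(Ax,\xi)\,dx .$$
Up to normalization, $\mathrm M_AK$ is Haberl's complex centroid body [9].

### Previous results

For $m\ge3$, Abardia [1] proved that the continuous, *translation invariant*, covariant Minkowski valuations are exactly the $\mathrm D_\mu$ with $\mu$ the area measure of a planar convex body. She settled $m=2$ in [2]. The contravariant case is in [3], and tensor valuations are treated in [4]. All these results assume invariance or covariance under translations.

For the larger group $\mathrm{SL}(n,\mathbb R)$, classifications without a translation hypothesis are due to Ludwig [13], Wannerer [15], Haberl [8], Li and Leng [12], and Li [11]. There the continuous covariant Minkowski valuations are built from $\pm K$, $\pm K_o$, moment bodies and moment vectors. These proofs use the transitivity of the group on simplices of given volume with a vertex at $0$, which fails for $G$. To my knowledge, no classification for $G$ without a translation hypothesis was known.

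### New results

Let $\mathcal V_k$ be the space of continuous valuations $\psi:\mathcal K(\mathbb C)\to\mathbb R$ with $\psi(tC)=t^k\psi(C)$ for $t>0$, normed by $\sup_{\|C\|\le1}|\psi(C)|$. Scalar valuations take the value $0$ on $\emptyset$. For $\psi\in\mathcal V_k$ with $k\ge2m$ and $\xi\neq0$, put
$$F_\psi(K,\xi)=\frac1{2\pi}\int_{S^{2m-1}}|\xi(u)|^{-2m}\,\psi\big(\xi(K\cap\mathbb Cu)\big)\,du ,$$
and let $F_\psi(K,0)=0$. Call $\psi\in\mathcal V_{2m+1}$ *admissible* if $F_\psi(K,\cdot)$ is convex for every $K$. This function is then the support function of a body $\mathrm R_\psi K$.

**Theorem A.** *Let $m\ge3$. A map $Z:\mathcal K(W)\to\mathcal K(W)$ is a continuous covariant Minkowski valuation if and only if*
$$ZK=\mathrm D_\mu K+\mathrm D_\nu K_o+\mathrm R_\psi K$$
*for finite positive measures $\mu,\nu$ and an admissible $\psi\in\mathcal V_{2m+1}$. The triple $(\mu,\nu,\psi)$ is unique. The admissible valuations span a dense subspace of $\mathcal V_{2m+1}$.*

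Thus only the degrees of homogeneity $1$ and $2m+1$ occur. Section 5 gives a planar sufficient condition for admissibility and an operator $\mathrm R_\psi$ that is not of moment body type. I do not have a simpler necessary and sufficient condition for admissibility. The next two classifications have no side condition.

**Theorem B.** *Let $m\ge3$. A map $Z$ is a continuous covariant Minkowski valuation satisfying*
$$\|Z(K+x)\|=o(|x|^2)\quad(|x|\to\infty)\quad\text{for each }K$$
*if and only if $ZK=\mathrm D_\mu K+\mathrm D_\nu K_o+\mathrm M_AK$ for finite positive measures $\mu,\nu$ and some $A\in\mathcal K(\mathbb C)$. These data are unique. The statement fails with $O(|x|^2)$ in place of $o(|x|^2)$.*

**Theorem C.** *Let $m\ge3$ and $q\ge0$. Suppose $F:\mathcal K(W)\times(W^*\setminus\{0\})\to\mathbb R$ is a continuous valuation in its first variable, and*
$$F(gK,\xi)=F(K,\xi\circ g)\quad(g\in G),\qquad F(K,t\xi)=t^qF(K,\xi)\quad(t>0).$$
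*Then $F(K,\xi)=\psi_0(\xi(K))+F_\psi(K,\xi)$ for a unique pair $(\psi_0,\psi)\in\mathcal V_q\times\mathcal V_{2m+q}$. Every such pair occurs.*

Abardia's theorem is a special case of Theorem B (see Section 7). Her examples of degree $3$ in [1, §4] show that $m\ge3$ is necessary.

The analytic tool is the following theorem.

**Theorem D.** *Let $\phi$ be a continuous valuation on $\mathcal K(\mathbb R^n)$, let $\rho\in C_c^\infty(\mathbb R^n)$, and put $\phi_\rho(K)=\int\rho(y)\phi(K+y)\,dy$. Then $(t,x)\mapsto\phi_\rho(tK+x)$ is $C^\infty$ on $[0,1]\times\mathbb R^n$. If $K$, $x$ and $\operatorname{supp}\rho$ lie in the ball of radius $R$ about $0$, its derivatives of order at most $k$ are bounded by $c\|\rho\|_{C^l}$, with $c,l$ depending only on $\phi,R,k$.*

Knoerr [10] proved a pointwise version for affine smooth valuations on polytopes. He records as open whether every continuous valuation on convex bodies can be approximated by Alesker's quasi-smooth valuations. Theorem D and Proposition 2.2 answer this affirmatively, even with smooth valuations.

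## 2. Smoothing continuous valuations

In this section valuations may be complex valued. We use three classical facts [14, Ch. 6].

- Continuous valuations satisfy the inclusion–exclusion principle (Groemer).
- A continuous translation invariant valuation on $\mathbb R^n$ is a sum of such valuations that are homogeneous of degrees $0,\dots,n$ (McMullen).
- Those of degree $n$ are multiples of volume (Hadwiger).

We also use the following observation.

**(H)** *A continuous valuation that vanishes on all bodies disjoint from a fixed real hyperplane is zero.*

Indeed, by continuity it vanishes on bodies in either closed half-space, and any body can be cut along the hyperplane.

The next operation is modelled on Alesker's product of valuations. Fix a convex function $\gamma$ on $\mathbb R^n$. For a $C^1$ function $f$ and any $a\ge\max_K\gamma$, set
$$(\mathsf m_f\phi)(K)=f(a)\phi(K)-\int_{-\infty}^af'(s)\,\phi(K\cap\{\gamma\le s\})\,ds .$$
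This does not depend on $a$. It involves only the values of $\phi$ on subsets of $K$ and those of $f$ on $\gamma(K)$.

**Lemma 2.1.** *If $\phi$ is a continuous valuation, so is $\mathsf m_f\phi$. Moreover $\mathsf m_1=\mathrm{id}$ and $\mathsf m_f\mathsf m_g=\mathsf m_{fg}$.*

*Proof.* The integrand is a valuation in $K$, and it is continuous at $K$ unless $s=\min_K\gamma$. Dominated convergence gives the first claim. With $E(s)=\phi(K\cap\{\gamma\le s\})$ we have
$$(\mathsf m_g\phi)(K\cap\{\gamma\le s\})=g(s)E(s)-\int_{-\infty}^sg'E .$$
Fubini's theorem then gives $(\mathsf m_f\mathsf m_g\phi)(K)=(fg)(a)E(a)-\int_{-\infty}^a(fg)'E$. ∎

**Proof of Theorem D.** Let $B$ be the unit ball. Only bodies in $3RB$ are involved, so we may replace $\phi$ by the continuous valuation $K\mapsto\int_{3R}^{3R+1}\phi(K\cap sB)\,ds$. This valuation is bounded and vanishes on bodies missing $(3R+1)B$.

For a linear functional $\lambda$, put
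$$\phi_\lambda(K)=\int e^{i\lambda(y)}\phi(K+y)\,dy .$$
This is a continuous valuation, bounded uniformly in $\lambda$ for $\|K\|\le R$, and $\phi_\lambda(K+x)=e^{-i\lambda(x)}\phi_\lambda(K)$.

Take $\gamma=\lambda$ and put $\mu_\lambda=\mathsf m_{e^{is}}\phi_\lambda$. The substitution $s\mapsto s+\lambda(x)$ shows that $\mu_\lambda$ is *translation invariant*. Let $\mu_{\lambda,j}$ be its homogeneous components. For $\|K\|\le R$ we have $|\mu_\lambda(K)|\le c(1+|\lambda|)$. Interpolating the polynomial $t\mapsto\mu_\lambda(tK)$ on $[0,1]$ gives a bound of the same kind for each $\mu_{\lambda,j}$.

By Lemma 2.1, $\phi_\lambda=\mathsf m_{e^{-is}}\mu_\lambda$. With $a=R|\lambda|$, this yields
$$\phi_\lambda(tK)=\sum_{j=0}^nt^j\Big(e^{-ita}\mu_{\lambda,j}(K)+it\int_{-a}^ae^{-its}\mu_{\lambda,j}(K\cap\{\lambda\le s\})\,ds\Big).$$
This is smooth in $t\in[0,1]$, with $k$-th derivative $O((1+|\lambda|)^{k+2})$ uniformly for $\|K\|\le R$. Finally, writing $\rho(y)=\int\hat\rho(\lambda)e^{i\lambda(y)}d\lambda$, we get
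$$\phi_\rho(tK+x)=\int\hat\rho(\lambda)\,e^{-i\lambda(x)}\phi_\lambda(tK)\,d\lambda .$$
The rapid decay of $\hat\rho$ finishes the proof. ∎

### Facts on smooth valuations

Let $\mathcal A$ be the group of orientation preserving affine automorphisms of $\mathbb R^n$. It acts transitively on the bundle $\mathbb P=\mathbb R^n\times S^{n-1}$ of cooriented tangent hyperplanes. It preserves the contact form $\alpha=\langle u,dx\rangle$ up to positive factors.

Following Alesker [5], a continuous valuation $\phi$ is *quasi-smooth* if $K\mapsto[(t,x)\mapsto\phi(tK+x)]$ is a continuous map into $C^n([0,1]\times\mathbb R^n)$. These valuations form a Fréchet space $QV$. The smooth vectors for the affine group form the Fréchet space $SV$ of *smooth valuations*. We use two published results.

1. Integration over the normal cycle, $\omega\mapsto(K\mapsto\int_{N(K)}\omega)$, is a continuous surjection $\Omega^{n-1}(\mathbb P)\to SV$ [5, Theorem 5.2.2]. (The additional volume term in [5] is absorbed by Stokes' theorem.)
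2. The form representing $\phi$ can be chosen with $\alpha\wedge d\omega=0$. Then $T_\phi:=d\omega$ depends only on $\phi$, and it equals the Rumin differential of any representing form [6].

By the open mapping theorem, $\phi\mapsto T_\phi$ is continuous on $SV$. Also $T_{\phi\circ g}=g^*T_\phi$ for $g\in\mathcal A$.

Suppose the support functions $k_t$ of bodies $K_t$ are jointly smooth on $[0,1]\times S^{n-1}$. Put $\Gamma_k(t,u)=(\nabla k_t(u),u)$, where $\nabla$ is the gradient of the homogeneous extension. Stokes' theorem gives
$$\phi(K_1)-\phi(K_0)=\int_{[0,1]\times S^{n-1}}\Gamma_k^*T_\phi\qquad(\phi\in SV).\tag{1}$$

A *generalized form* is a differential form with distribution coefficients. For $f\in C_c^\infty(\mathcal A)$, a continuous valuation $\phi$ and a generalized form $T$ on $\mathbb P$, write
$$\phi^f(K)=\int\phi(gK)f(g)\,dg,\qquad T^f=\int g^*T\,f(g)\,dg .$$
Fix a nonnegative approximate identity $e_j\in C_c^\infty(\mathcal A)$ whose supports shrink to the identity. Then $\phi^{e_j}\to\phi$ locally uniformly.

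**Proposition 2.2.** *Let $\phi$ be a continuous valuation. Then every $\phi^f$ is smooth. There is a unique generalized $n$-form $T_\phi$ on $\mathbb P$ with $(T_\phi)^f=T_{\phi^f}$ for all $f$. It is linear in $\phi$ and satisfies*
$$dT_\phi=0,\qquad\alpha\wedge T_\phi=0,\qquad T_{\phi\circ g}=g^*T_\phi\quad(g\in\mathcal A).$$

*Proof.* In the definition of $\phi^f$, integrate first over translations. Theorem D bounds all derivatives of $\phi^f(tK+x)$ by seminorms of $f$, uniformly for bounded $K$ and $x$. This function of $(t,x)$ depends continuously on $K$ in $C^0$, hence in $C^n$ by the Arzelà–Ascoli theorem. Thus $f\mapsto\phi^f$ is a continuous linear map into $QV$. It intertwines right translation with the affine action, so it is a continuous map into $SV$.

Since $\mathbb P$ is homogeneous, the space of test forms on $\mathbb P$ is an equivariant image of finitely many copies of $C_c^\infty(\mathcal A)$. By Dixmier and Malliavin [7], every element of $C_c^\infty(\mathcal A)$ is a finite sum of convolutions of two such functions. So every test form is a finite sum $\beta=\sum_i\int g_*\beta_i\,f_i(g)\,dg$ with test forms $\beta_i$. Consequently
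$$\int T_{\phi^{e_j}}\wedge\beta=\sum_i\int T_{\phi^{e_j*f_i}}\wedge\beta_i\longrightarrow\sum_i\int T_{\phi^{f_i}}\wedge\beta_i .$$
By the Banach–Steinhaus theorem, $T_\phi=\lim_jT_{\phi^{e_j}}$ exists as a generalized form. It is closed and annihilated by $\alpha\wedge{}$, and $(T_\phi)^f=\lim_j T_{\phi^{e_j*f}}=T_{\phi^f}$. This last property determines $T_\phi$, which gives linearity and equivariance. ∎

## 3. Integrals over complex lines

Write $W=\mathbb C\times U$, where $U=\mathbb C^r$ and $r=m-1\ge2$, with coordinates $(z,w)$. We regard $z$ as an element of $W^*$ and put $N=2r$. For $b\in U$ and $t\ge0$, define
$$\ell_b=\mathbb C(1,b),\qquad K_b=z(K\cap\ell_b),\qquad n_b(z,w)=(z,w+zb),\qquad\delta_t(z,w)=(z,tw).$$
The stabilizer $P$ of $z$ in $G$ is generated by $\mathrm{SL}(U)$ and the shears $n_b$.

**Lemma 3.1.** *Fix $K\in\mathcal K(W)$. For almost every $b$, either $K\cap\ell_b\subset\{0\}$, or no real hyperplane containing $\ell_b$ has $K$ in one of its closed half-spaces.*

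*Proof.* An exceptional $b$ is also exceptional for the intersection of $K$ with one of countably many small closed balls missing $\{z=0\}$. So we may assume $0\notin z(K)$. The exceptional set is then closed.

If $b$ is exceptional, there is $p\in U^*\setminus\{0\}$ with $\operatorname{Re}p(w-zb)\le0$ on $K$. The vectors $v$ with $\operatorname{Re}(z\,p(v))>0$ on $K$ form a nonempty open cone. For such $v$, the line $\ell_{b+v}$ misses $K$. So the exceptional set contains no Lebesgue density point and is null. ∎

**Lemma 3.2.** *For $\psi\in\mathcal V_{2m+q}$, the function $F_\psi$ satisfies the hypotheses of Theorem C, and*
$$F_\psi(K,z)=\int_U\psi(K_b)\,db.\tag2$$

*Proof.* We have $|\psi(C)|\le c\|C\|^{2m+q}$. Hence the integrand defining $F_\psi$ is bounded. It is Borel, because the sections are upper semicontinuous in $u$. It is homogeneous of degree $-2m$ in $u\in W\setminus\{0\}$, so its spherical integral is unchanged by the substitution $u\mapsto gu$ for $g\in G$. This gives covariance. Homogeneity in $\xi$ and the valuation property are clear.

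Formula (2) follows from the substitution $u=e^{i\theta}(1,b)/\sqrt{1+|b|^2}$, for which $du=|z(u)|^{2m}\,db\,d\theta$.

Let $K_j\to K$. In the first case of Lemma 3.1, the sections $(K_j)_b$ are empty or shrink to $\{0\}$. In the second case they converge to $K_b$ [14, Theorem 1.8.10]. So $\psi((K_j)_b)\to\psi(K_b)$ for almost every $b$, with integrable majorant $c(1+|b|)^{-2m}$. Thus $F_\psi(\cdot,z)$ is continuous, and by covariance so is every $F_\psi(\cdot,\xi)$. ∎

## 4. Proof of Theorem C

In the next lemma we use the real scalar product of $W$ and regard support functions $h_K$ as functions on the unit sphere. Let $\Sigma$ be the unit circle of $\mathbb C\times\{0\}$.

**Lemma 4.1.** *Let $\phi$ be a continuous valuation that vanishes on bodies in $\mathbb C\times\{0\}$. If $T_\phi=0$ on*
$$\mathcal O=\{(x,u): z(x)\ne0,\ u\notin\Sigma,\ \langle x,u\rangle\ne0\},$$
*then $\phi=0$.*

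*Proof.* Let $\Omega$ be one of the half-spaces $\{\pm\operatorname{Re}z>0\}$. We claim that
$$\phi(L)-\phi(K)=\phi(2L)-\phi(2K)\quad\text{if }K\subset L\subset\Omega\text{ and }z(K)=z(L).\tag3$$

This suffices. Indeed, any $K\subset\Omega$ and its projection $\delta_0K$ lie in a common product $L$ of $z(K)$ with a ball, so (3) gives $\phi(2K)=\phi(K)$. By (H) this holds for all $K$. Hence $\phi(K)=\lim_j\phi(2^{-j}K)=\phi(\{0\})=0$.

To prove (3), let $\rho$ be a smooth probability density supported in $(\varepsilon,2\varepsilon)$, with mean $\bar a$. Choose smooth support functions $k,l$ within $\varepsilon/4$ of $h_K,h_L$. Then $k+\bar a$ and $\int\max(k+a,l)\rho(a)\,da$ are smooth support functions. They agree near $\Sigma$ and tend to $h_K$ and $h_L$ as $\varepsilon\to0$. By continuity we may therefore assume that $h_K$ and $h_L$ are smooth and agree on an open neighbourhood $\mathcal N$ of $\Sigma$.

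Put $h_t=(1-t)h_K+th_L$. For a new small $\varepsilon$, define
$$f_1(s)=\int\max(s+a,2s)\rho(a)\,da,\qquad g_1(s)=s+\bar a,$$
$$f_2(s)=\int\max(s,2s+a)\rho(a)\,da,\qquad g_2(s)=2s+\bar a .$$
These functions are smooth and strictly increasing. We have $f_1=g_1$ for $s\le\varepsilon$ and $f_2=g_2$ for $s\ge-\varepsilon$. So $f_i$ and $g_i$ have the same unique zero and agree on an open interval $I_i$ about it. All $f_i\circ h_t$ and $g_i\circ h_t$ are support functions of bodies in $\Omega$. Identifying bodies with support functions, we show
$$\phi(f_i\circ h_1)-\phi(f_i\circ h_0)=\phi(g_i\circ h_1)-\phi(g_i\circ h_0).\tag4$$

Apply (1) to $\phi^{e_j}$ and compare the two integrands.

- On $[0,1]\times\mathcal N$ both vanish, because both maps $\Gamma$ are independent of $t$.
- Where $h_t(u)\in I_i$, the two maps $\Gamma$ coincide.
- The remaining set is compact. Both maps send it into $\mathcal O$, since $\langle\nabla k(u),u\rangle=k(u)$ for every smooth support function $k$. For large $j$, the form $(T_\phi)^{e_j}$ vanishes on both images.

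So (4) holds for $\phi^{e_j}$ with $j$ large, and hence for $\phi$.

As $\varepsilon\to0$, both $f_i$ tend to $\max(s,2s)$, so the left sides of (4) have the same limit for $i=1,2$. The right sides tend to the two sides of (3). ∎

**Proposition 4.2.** *Every continuous $P$-invariant valuation $\phi$ satisfies*
$$\phi(\delta_tK)-\phi(\delta_0K)=t^N\big(\phi(K)-\phi(\delta_0K)\big)\qquad(t>0).$$

*Proof.* **Step 1: coordinates.** Pull $T_\phi$ back to the cotangent bundle of $W$ minus its zero section. Over $z\neq0$, use the coordinates $z$ and $b=w/z$, and write covectors as $\operatorname{Re}(\zeta\,dz+p\,db)$ with $\zeta\in\mathbb C$ and $p\in U^*$. Such a covector vanishes on $U$ exactly when $p=0$. Its value on the position vector is $\operatorname{Re}(z\zeta)$.

Let $T$ be the restriction of the pulled back form to $X\times Y$, where
$$X=\{(z,\zeta):z\ne0\},\qquad Y=\{(b,p):p\ne0\}.$$
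The group $P$ acts trivially on $X$. On $Y$ it acts by $(b,p)\mapsto(Ab+c,pA^{-1})$, and this action is transitive since $r\ge2$. Invariant generalized sections of a homogeneous bundle are smooth. Hence $T$ is a finite sum of products of generalized forms on $X$ with $P$-invariant smooth forms on $Y$.

**Step 2: invariant forms on $Y$.** The isotropy group is a connected complex group acting holomorphically. So the invariant complex valued forms are $\mathcal I\otimes\overline{\mathcal I}$, where $\mathcal I$ is the finite-dimensional algebra of invariant holomorphic forms.

The coefficients of a form in $\mathcal I$ are independent of $b$ and extend across $p=0$ by Hartogs' theorem. Each homogeneous Taylor component is again invariant, so the coefficients are polynomials. By the first fundamental theorem for $\mathrm{SL}(r)$ [16], $\mathcal I$ is generated by
$$\tau=\sum_ip_i\,db_i,\qquad\sigma=d\tau,\qquad\upsilon=db_1\wedge\dots\wedge db_r,$$
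and the determinants formed from $p$ and $dp$.

Say that a form has weight $a$ if $A\in\mathrm{GL}(U)$ acts on it by $(\det A)^a$. The forms $\tau,\sigma$ have weight $0$, the form $\upsilon$ has weight $1$, and the remaining generators have weight $-1$. Since $\upsilon\wedge\upsilon=\upsilon\wedge\tau=\upsilon\wedge\sigma=0$, all weights are at most $1$, and the weight $1$ part is $\mathbb C\upsilon$. The weight $0$ part consists of $\mathrm{GL}(r)$-invariants, so it is generated by $\tau$ and $\sigma$. It has the basis $\sigma^j$ $(0\le j\le r)$, $\tau\wedge\sigma^j$ $(0\le j<r)$.

Accordingly $T=\sum_{a,a'\le1}T_{a,a'}$ is a finite sum, where $A$ acts on $T_{a,a'}$ by $(\det A)^a(\overline{\det A})^{a'}$. In particular, $\delta_t^*T_{a,a'}=t^{r(a+a')}T_{a,a'}$.

Put $\vartheta=\zeta\,dz+\bar\zeta\,d\bar z$. Proposition 2.2 gives
$$dT=0,\qquad(\vartheta+\tau+\bar\tau)\wedge T=0.$$
Both equations are $\mathrm{GL}(U)$-invariant, so they hold for each $T_{a,a'}$.

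**Step 3: $T_{1,0}$ and $T_{0,1}$ vanish where $\zeta\ne0$.** Write
$$T_{1,0}=\upsilon\wedge\Big(\sum_{j=0}^r\bar\sigma^j\wedge S_j+\sum_{j=0}^{r-1}\bar\tau\wedge\bar\sigma^j\wedge S_j'\Big)$$
with generalized forms $S_j,S_j'$ on $X$. Comparing coefficients in the two equations gives
$$S'_{j-1}=-dS_j\quad(1\le j\le r),\qquad S_j=\vartheta\wedge S_j'\quad(0\le j<r),\qquad\vartheta\wedge S_r=0 .$$
Since $T$ has degree $2r+2$, the form $S_r$ has degree $2-r$. So $S_r=0$ if $r\ge3$. If $r=2$, then $S_r$ is a distribution with $\zeta S_r=0$. In both cases $S_r$ vanishes on $\{\zeta\ne0\}$. By descending induction, so do all $S_j$ and $S_j'$. The argument for $T_{0,1}$ is the complex conjugate.

**Step 4: conclusion.** Let $J$ be the finite set consisting of $0$, $2$ and all negative values of $a+a'$ that occur. Fix $t>1$, write $\delta_t^*\phi=\phi\circ\delta_t$, and put
$$\phi'=\prod_{j\in J}(\delta_t^*-t^{rj})\,\phi .$$
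By Steps 2 and 3, $T_{\phi'}=0$ on $\mathcal O$. The factor with $j=0$ makes $\phi'$ vanish on bodies in $\mathbb C\times\{0\}$. Lemma 4.1 gives $\phi'=0$.

This is a linear recurrence, so for each $K$ there are constants $c_j$ with
$$\phi(\delta_t^kK)=\sum_{j\in J}c_jt^{rjk}\qquad(k\in\mathbb Z).$$
As $k\to-\infty$, the left side tends to $\phi(\delta_0K)$. Hence $c_j=0$ for $j<0$, and $c_0=\phi(\delta_0K)$. Taking $k=0,\pm1$ proves the proposition. ∎

Let $B_U$ be the unit ball of $U$ and $\kappa$ its volume. From now on, $\mathsf m_f$ is taken on $\mathbb C$ with $\gamma(z)=|z|$. If $\chi$ is a continuous valuation on the convex bodies in a planar body $C$ with $0\notin C$, polar coordinates give
$$\int_U\chi\big((C\times B_U)_b\big)\,db=N\kappa\int_0^\infty\chi(C\cap\{|z|\le s\})\,s^{-N-1}ds=\kappa\,(\mathsf m_{s^{-N}}\chi)(C).\tag5$$

**Proposition 4.3.** *Let $\phi$ be a continuous valuation that is invariant under all $n_b$ and satisfies $\phi(\delta_tK)=t^N\phi(K)$. Put $\Phi(C)=\kappa^{-1}\phi(C\times B_U)$ and $\psi=\mathsf m_{s^N}\Phi$. Then each $z_0\ne0$ is the centre of a closed disc $\Delta$ such that*
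$$\phi(K)=\int_U\psi(K_b)\,db$$
*for all $K$ with nonempty interior and $z(K)\subset\Delta$.*

*Proof.* Identify $U$ with $\mathbb R^N$ and let $Q=[-3/4,3/4]^N$. Choose $\Delta\not\ni0$ so small that
$$[-0.6,0.6]^N\subset(z_0/z)Q\subset[-0.9,0.9]^N\qquad(z\in\Delta).$$
For $v\in\mathbb Z^N$ let $A_v=n_v(\mathbb C\times z_0Q)$, and for nonempty $S\subset\mathbb Z^N$ let $A_S=\bigcap_{v\in S}A_v$. We have $(z,zb)\in A_v$ exactly when $b-v\in(z_0/z)Q$.

Hence the convex sets $A_v$ form a locally finite cover of $\Delta\times U$. Moreover, $A_S$ meets $\Delta\times U$ only if $S$ consists of vertices of one unit lattice cube. In that case, if $c$ is the centre of the cube, then $(z,zc)$ is interior to $A_S$ for every $z\in\Delta$. Let $\mathcal S$ be a finite set of representatives of these sets $S$ modulo lattice translations.

Apply inclusion–exclusion to $n_{-b}K$, use shear invariance, and integrate over $b\in[0,1]^N$. This gives
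$$\phi(K)=\sum_{S\in\mathcal S}(-1)^{|S|-1}\int_U\phi(n_{-b}K\cap A_S)\,db .$$
Now replace $K$ by $\delta_tK$ and $b$ by $tb$. The factors $t^N$ cancel, and we obtain
$$\phi(K)=\sum_{S\in\mathcal S}(-1)^{|S|-1}\int_U\phi\big(\{(z,w)\in A_S:(z,zb+w/t)\in K\}\big)\,db .$$

For $t\ge1$ these bodies are uniformly bounded, and they are empty for $b$ outside a fixed bounded set. Let $t\to\infty$. By Lemma 3.1, almost every $\ell_b$ either misses $K$ or meets its interior. In the first case the bodies are eventually empty. In the second case they converge to $(K_b\times U)\cap A_S$. Indeed, all limit points lie in this set. Conversely, its points with $(z,zb)\in\operatorname{int}K$ are dense in it, and each of them eventually belongs to the bodies.

Dominated convergence gives $\phi(K)=\int_U\chi(K_b)\,db$, where
$$\chi(C)=\sum_{S\in\mathcal S}(-1)^{|S|-1}\phi\big((C\times U)\cap A_S\big),\qquad C\subset\Delta .$$
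This valuation is continuous because $C\times U$ meets the interior of each $A_S$. By (5), $\Phi=\mathsf m_{s^{-N}}\chi$ on bodies in $\Delta$ with interior, and hence on all bodies in $\Delta$. Lemma 2.1 gives $\chi=\psi$ there. ∎

**Proof of Theorem C.** Every pair occurs, by Lemma 3.2 and because $K\mapsto\psi_0(\xi(K))$ is a continuous valuation.

Conversely, given $F$, the valuation $F(\cdot,z)$ is $P$-invariant. Put
$$\psi_0(C)=F(C\times\{0\},z),\qquad\phi(K)=F(K,z)-\psi_0(z(K)).$$
By Proposition 4.2, $\phi$ satisfies the hypotheses of Proposition 4.3. Let $\Phi$ and $\psi$ be as defined there.

The map $a_t(z,w)=(tz,t^{-1/r}w)$ lies in $G$, and $F(a_tK,z)=t^qF(K,z)$. Hence $\psi_0\in\mathcal V_q$. Since $tC\times B_U=a_t\delta_{t^{1/r}}(C\times B_U)$, we also get $\Phi\in\mathcal V_{q+2}$. Therefore $\psi\in\mathcal V_{N+q+2}=\mathcal V_{2m+q}$.

Both $\phi$ and $F_\psi(\cdot,z)$ are continuous valuations. By Proposition 4.3 and (2), they agree whenever $z(K)$ lies in one of the discs $\Delta$. By inclusion–exclusion they agree whenever $0\notin z(K)$, and by (H) they agree everywhere. As $G$ is transitive on $W^*\setminus\{0\}$, the formula follows for all $\xi$.

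For uniqueness, note that the two summands have different degrees of homogeneity in $K$, so each is determined by $F$. Finally, (5), Lemma 2.1 and (H) recover $\psi$ from $F_\psi$. ∎

## 5. Proof of Theorem A

For a planar body $C$, let $h_C(\theta)$ be its support function in the direction $e^{i\theta}$.

**Lemma 5.1.** *Let $\psi\in\mathcal V_1$ be monotone under inclusion and convex under Minkowski convex combinations. Then there are unique finite positive measures $\mu,\nu$ with*
$$\psi(C)=\int h_C\,d\mu+\int\max(h_C,0)\,d\nu .$$

*Proof.* The smooth valuations $\psi_j=\psi^{e_j}$ are again monotone and convex. Use coordinates $(\theta,s,y)$ on $\mathbb P$, with $u=e^{i\theta}$ and $x=(s+iy)e^{i\theta}$. Then $\alpha=ds-y\,d\theta$, and
$$T_{\psi_j}=\alpha\wedge(A_j\,d\theta+B_j\,dy)$$
for smooth functions $A_j,B_j$. Let $h$ be the support function of a disc and let $g$ be smooth. By (1),
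$$\frac d{dt}\Big|_{0}\psi_j(h+tg)=\int g\,\big(A_j(\theta,h,h')+B_j(\theta,h,h')\,h''\big)\,d\theta ,$$
and the same formula holds at nearby smooth support functions.

Monotonicity gives $A_j+B_jh''\ge0$. Discs realize any prescribed $(\theta,h,h')$ with $h''$ arbitrarily large, so $B_j\ge0$.

Next take $g=\chi(\theta)\cos k\theta$ with $\chi$ smooth. As $k\to\infty$, the second variation is
$$-\frac{k^2}2\int B_j(\theta,h,h')\,\chi^2\,d\theta+o(k^2).$$
Convexity therefore gives $B_j\le0$. Hence $B_j=0$ and $A_j\ge0$.

Now $T_{\psi_j}=A_j\,ds\wedge d\theta$ is closed, so $A_j=A_j(\theta,s)$. The second variation becomes $\int\partial_sA_j(\theta,h)\,g^2\,d\theta$, so $\partial_sA_j\ge0$. By (1) and continuity,
$$\psi_j(C)=\psi_j(\{0\})+\int_0^{2\pi}\!\!\int_0^{h_C(\theta)}A_j(\theta,s)\,ds\,d\theta.\tag6$$

Since $T_{\psi_j}\to T_\psi$, the nonnegative functions $A_j$ converge as distributions, and hence vaguely, to a positive measure $A$. Homogeneity of $\psi$ and equivariance of $T_\psi$ give $A(E\times tI)=tA(E\times I)$ for Borel sets $E,I$ and $t>0$.

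So $A$ has no mass on $\{s=0\}$, and $A=\mu_\pm\otimes ds$ on $\{\pm s>0\}$ for finite positive measures $\mu_\pm$. The inequality $\partial_sA\ge0$ says that $\mu_+\ge\mu_-$. The graph of $h_C$ is $A$-null, so we may pass to the limit in (6). This gives the formula with $\mu=\mu_-$ and $\nu=\mu_+-\mu_-$.

For uniqueness, perturb the support function of a disc on an arc where it is negative, respectively positive. This recovers $\mu$, respectively $\mu+\nu$. ∎

**Proof of Theorem A.** The three operators are continuous covariant Minkowski valuations. For $\mathrm R_\psi$ this is Lemma 3.2. For the other two it follows from $h_{K_o}=\max(h_K,0)$ and the identities $h_{K\cup L}=\max(h_K,h_L)$ and $h_{K\cap L}=\min(h_K,h_L)$, valid when $K\cup L$ is convex.

Conversely, Theorem C with $q=1$ gives a unique representation
$$h(ZK,\xi)=\psi_0(\xi(K))+F_\psi(K,\xi).$$
The first summand is $\lim_{t\to0}t^{-1}h(Z(tK),\xi)$, and the second is $\lim_{t\to\infty}t^{-2m-1}h(Z(tK),\xi)$. So both are convex in $\xi$. In particular, $\psi$ is admissible.

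Let $\xi_1,\xi_2$ be the first two coordinates. Taking $K=C_1\times C_2\times\{0\}$ and convex combinations of $\xi_1,\xi_2$ shows that $\psi_0$ is convex under Minkowski combinations.

For monotonicity, let $C\subset C'$ and put $C''=\frac12(C+C')$. Consider
$$K=\{(x,y)\in C'\times C':\tfrac12(x+y)\in C''\}\times\{0\}.$$
Then $\xi_1(K)=\xi_2(K)=C'$ and $\frac12(\xi_1+\xi_2)(K)=C''$. Hence $\psi_0(C'')\le\psi_0(C')$. Iterating with $C''$ in place of $C'$ and passing to the limit gives $\psi_0(C)\le\psi_0(C')$.

Lemma 5.1 now applies to $\psi_0$. Since $h_{\xi(K)}(\theta)=h(e^{-i\theta}K,\xi)$, reflecting the two measures gives
$$\psi_0(\xi(K))=h(\mathrm D_\mu K+\mathrm D_\nu K_o,\xi),$$
with $\mu$ and $\nu$ unique.

It remains to prove density. Put $K^u=\{\lambda\in\mathbb C:\lambda u\in K\}$. The integrand of $F_\psi$ is $|\xi(u)|^{-2m}\psi(\xi(u)K^u)$. Therefore $\psi\in\mathcal V_{2m+1}$ is admissible whenever
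$$\theta\mapsto\psi(e^{i\theta}C)\ \text{ is a planar support function for every }C.\tag7$$
The rotation invariant valuation
$$\psi_*(C)=\int_0^{2\pi}\max(h_C(\theta),0)^{2m+1}\,d\theta$$
satisfies (7), and $\psi_*(C)\ge c\|C\|^{2m+1}$ with $c>0$.

The smooth vectors for the rotation action are dense in $\mathcal V_{2m+1}$. For such a vector $\psi$ there is $c'$ with
$$|(\partial_\theta^2+1)\psi(e^{i\theta}C)|\le c'\psi_*(C)\quad\text{for all }C,\theta.$$
So $\psi+c'\psi_*$ satisfies (7), and $\psi$ is a difference of admissible valuations. ∎

**Example.** The operator given by
$$h(\mathrm R_{\psi_*}K,\xi)=\frac1{2\pi}\int_{S^{2m-1}}|\xi(u)|\,\psi_*(K^u)\,du$$
is nonzero on a $(2m-1)$-dimensional ball centred at $0$. All moment bodies of $K$ and $K_o$ vanish there. So the direct complex analogue of the real classification is false.

## 6. Proof of Theorem B

The operators listed in Theorem B are continuous covariant Minkowski valuations, and they grow at most linearly under translations.

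Conversely, let $Z$ satisfy the growth condition and decompose it by Theorem A. Then $\mathrm R_\psi$ also satisfies the growth condition. Put $n=2m$ and $\phi_\xi=h(\mathrm R_\psi\,\cdot\,,\xi)$. For fixed $K$, homogeneity gives
$$\phi_\xi(tK+y)=t^{n+1}\phi_\xi(K+y/t)=o(t^{n-1})\qquad(t\to0),$$
uniformly for bounded $y$.

We first show that the mollifications $(\phi_\xi)_\rho$ have densities, following [5, Proposition 3.1.2]. By Theorem D and Taylor's formula,
$$(\phi_\xi)_\rho(tK+x)=t^n\Lambda_x(K)+O(t^{n+1}),$$
uniformly for bounded $K$ and $x$. Thus $\Lambda_x(K)$ is jointly continuous and is an $n$-homogeneous valuation in $K$. It is translation invariant in $K$, because $t(K+y)+x=tK+(x+ty)$. So $\Lambda_x=f_{\xi,\rho}(x)\operatorname{vol}$ with $f_{\xi,\rho}$ continuous.

Cut $K$ by a cubical grid of mesh $t$. Inclusion–exclusion has $O(t^{-n})$ nonzero terms, each with error $O(t^{n+1})$. Letting $t\to0$ gives
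$$(\phi_\xi)_\rho(K)=\int_Kf_{\xi,\rho}(x)\,dx.\tag8$$

The Taylor expansion also shows that the functions $y\mapsto\phi_\xi(tK+y)/\operatorname{vol}(tK)$ converge as $t\to0$ to a distribution $f_\xi$ on $W$. The limit is the same for every $K$ with interior, and $f_{\xi,\rho}(x)=\langle f_\xi,\rho(\cdot-x)\rangle$. From this limit we see that $f_\xi$ is homogeneous of degree $1$, and that
$$f_{\xi\circ g}=f_\xi\circ g\quad(g\in G),\qquad f_{\xi+\eta}\le f_\xi+f_\eta .$$

By shear invariance, $f_z$ depends only on $z$ on the set $\{z\ne0\}$. Hence there is a $1$-homogeneous distribution $f$ on $\mathbb C\setminus\{0\}$ with $f_\xi=f\circ\xi$ off $\ker\xi$. It satisfies
$$f(z_1+z_2)\le f(z_1)+f(z_2)$$
in the sense of distributions where $z_1z_2(z_1+z_2)\ne0$.

Average $f$ over rotations with a smooth nonnegative approximate identity. This preserves the inequality and produces smooth $1$-homogeneous functions, which are therefore support functions. Their mean widths and Steiner points converge, so the corresponding bodies are uniformly bounded. By Blaschke's selection theorem, $f$ is itself a support function. Write $f(z)=\max_{a\in A}\operatorname{Re}(az)$ with $A\in\mathcal K(\mathbb C)$.

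Let $\rho$ tend to the Dirac measure in (8). We get $\phi_\xi(K)=\int_Kh(Ax,\xi)\,dx$ whenever $K$ misses $\ker\xi$, and then for all $K$ by (H). Thus $\mathrm R_\psi=\mathrm M_A$. The density determines $A$, and Theorem A gives the uniqueness of $\mu$ and $\nu$.

For sharpness, let $A$ be the unit disc and $ZK=\mathrm M_A(K_o)$. This is a continuous covariant Minkowski valuation. Since $\operatorname{vol}((K+x)_o)=O(|x|)$, it satisfies $\|Z(K+x)\|=O(|x|^2)$. For a ball $K$ the growth has exact order $|x|^2$, so $Z$ is not on the list. ∎

## 7. Consequences

Throughout, $m\ge3$.

**Abardia's theorem.** If $Z$ is translation invariant, Theorem B applies. McMullen's theorem excludes the term of degree $2m+1$. The identity $Z\{x\}=Z\{0\}=\{0\}$ then forces $\nu=0$ and $\int e^{i\theta}d\mu=0$. By Minkowski's existence theorem, $\mu$ is the area measure of a planar convex body, possibly a segment or a point. This is the main theorem of [1].

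**Bodies containing the origin.** Suppose a continuous covariant Minkowski valuation $Z$ is defined only on bodies containing $0$. Applying Theorem A to $K\mapsto Z(K_o)$ shows that $Z=\mathrm D_\mu+\mathrm R_\psi$ on these bodies, for some $\mu\ge0$ and some admissible $\psi$.

**Invariant valuations.** *The continuous $\mathrm{SL}(m,\mathbb C)$-invariant real valuations on $\mathcal K(W)$ are exactly*
$$K\mapsto c+\int_{S^{2m-1}}\psi(K^u)\,du,$$
*with $c\in\mathbb R$ and $\psi\in\mathcal V_{2m}$ rotation invariant.*

To see this, apply Theorem C with $q=0$. Elements of $\mathcal V_0$ are constant by continuity. Replacing $\xi$ by $e^{i\theta}\xi$ and using uniqueness shows that $\psi$ is rotation invariant. Conversely, for such $\psi$ we have $F_\psi(K,\xi)=\frac1{2\pi}\int\psi(K^u)\,du$. This is independent of $\xi$, and hence invariant.
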